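\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lema}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\P{\mathbb P}
\def\II{\mathrm{II}}
\def\B{\mathcal B}
\def\eps{\varepsilon}
\def\tr{\operatorname{tr}}
\def\im{\operatorname{im}}

\begin{document}

\title{On forms with vanishing Hessian in seven variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the complex forms in at most seven variables whose Hessian determinant vanishes identically and, more generally, the forms in any number of variables whose Hessian matrix has rank at most six. The main step is that the polar image of such a form, unless it is linear, is a cone whose vertex contains a projective line. Gordan and Noether found this phenomenon in five variables, and we show that seven is the exact number of variables up to which it persists: we give a sextic in eight variables for which the vertex is a point, and a sextic in ten variables whose polar image is not a cone. As an application we determine the Artinian Gorenstein algebras of codimension at most seven whose Strong Lefschetz property fails in degree one.
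\end{abstract}

\maketitle

\section*{Introduction}

A standard graded Artinian Gorenstein algebra is determined by a single form $f$, and its Strong Lefschetz Property is decided by the Hessians of $f$ (see \cite{MW}). In \cite{Go} Gondim used this criterion to construct many algebras without the property. He also observed that the known forms with a vanishing Hessian all go back to one mechanism, due to Gordan, Noether and Perazzo. It is natural to ask how far this mechanism accounts for all such forms. We study the question for the ordinary Hessian.

Hesse believed that a hypersurface with vanishing Hessian is a cone. In 1876 Gordan and Noether \cite{GN} proved this in at most four variables, disproved it in five or more, and classified the counterexamples in five variables. Modern proofs can be found in \cite{GR,WdB}. De Bondt \cite{dB2} extended the classification to forms of Hessian rank four. Cubics in at most seven variables are treated in \cite{GRu}, following Perazzo, and further constructions are given in \cite{CRS,GRS}. In the classical constructions, the algebraic relation among the partial derivatives omits at least two of them, after a linear change of coordinates. The proof that this is necessary in five variables is the heart of the classification.

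Our main results are Theorems \ref{thm:seven}, \ref{thm:class} and \ref{thm:sharp}. The first says that two derivatives can always be omitted in at most seven variables. The second deduces normal forms for all forms of Hessian rank at most six, and in particular for all hypersurfaces with vanishing Hessian in $\P^6$. One of the families, which first appears in seven variables, is an iteration of the classical construction. The third shows that the bound seven is optimal. Corollary \ref{cor:affine} gives the analogous sharp results for nonhomogeneous polynomials, which include affirmative answers to Problems 1 and 2 of \cite{dB1}, as formulated in \cite[Section 1.1]{dB2}.

The proof is organized by the Jordan type of the differential of the Gordan--Noether map. We compute with second fundamental forms, in the manner of \cite{GH}, and use two global facts: the gradient of $f$ has no poles, and the base locus of a rational map has codimension at least two. Lemma \ref{lem:crit} extends the degree argument by which Gordan and Noether treated the case where their map has a curve as image. The last two cases use Noether's inequality for infinitely near base points, as in the Noether--Fano method. The reduction to corank one follows an idea of \cite{dB2}, and the vector fields behind Theorem \ref{thm:sharp} are taken from \cite{dB1}.

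The first section sets up the geometry of the Gordan--Noether map. The second proves the theorem on seven variables. The third contains the classification and the examples, and the fourth the applications. An Appendix collects the facts on subvarieties of codimension two that we use.

\section{Preliminaries: the polar image and the Gordan--Noether map}

We work over $\C$. Let $f$ be a form of degree $d\ge2$ on a vector space $V$ of dimension $n$. We write $\nabla f:V\to V^*$ for its gradient and $H_x$ for its Hessian at $x$, viewed either as a bilinear form or as a map $V\to V^*$.

\begin{defin}
The \emph{polar image} $Z\subset V^*$ is the closure of $\nabla f(V)$. Its dimension $r$ is the \emph{Hessian rank} of $f$. The \emph{vertex} of $Z$ is the vector space $\{u\in V^*: Z+u=Z\}$, and $b$ denotes its dimension. We let $W\subset\P(V)$ be the dual variety of $\P(Z)$, and $w=\dim W$.
\end{defin}

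By biduality, the vertex consists of the linear forms vanishing on $W$. The variety $Z$ is linear if and only if $f$ can be written in $r$ variables. \emph{Until the end of Section 2 we assume that $Z$ is a hypersurface and not a hyperplane.}

Let $R$ be an irreducible equation of $Z$. Divide $h_0=(\nabla R)(\nabla f)$ by the greatest common divisor of its components, and call the result $h:V\to V$. The \emph{Gordan--Noether map} $[h]:\P(V)\dashrightarrow W$ is dominant, so $h$ has degree $m\ge1$. Its indeterminacy locus is $\B=\{h=0\}$, which has codimension at least two.

\begin{prop}[\cite{GN}]
We have $H_xh(x)=0$, and $h$ and $\nabla f$ are constant on each line $x+\C h(x)$. The differential $Dh$ is nilpotent, and $W\subset\B$.
\end{prop}

\begin{proof}
Differentiating $R(\nabla f)=0$ gives $Hh_0=0$. So $\nabla f$, and hence $h_0$, is constant along the integral curves of $h_0$, which are therefore lines. On a general such line the polynomial factor $h$ of $h_0$ is constant too. Thus $x\mapsto x+th(x)$ is a polynomial automorphism and $\det(I+tDh)=1$. The leading coefficient in $t$ of $h(x+th(x))$ is $h(h(x))$, so it is zero.
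\end{proof}

We fix notation at a general point $x\in V$. Put $y=\nabla f(x)$ and $H=H_x$. Near $x$, let $p$ be the multiple of $h$ lying in a fixed affine hyperplane, and let $N=Dp$. Let $T=\C p\oplus\im N$ be the affine tangent space of $W$ at $[p]$, and $\Gamma=T^\perp\subset V^*$. We abbreviate $T/\C p$ to $T/p$.

Let $F\subset V$ be the component through $x$ of the closure of the fiber of $[h]$. It is a cone of dimension $n-w$, invariant under translation by $p$. Its tangent space at $x$ is $U=\ker N$. On $F$ we have $h=\rho p$, where $\rho$ is a polynomial function of degree $m$. An object attached to $F$ is locally a function on $W$, and $\partial_\delta$ denotes its derivative in the direction $\delta\in T/p$.

The second fundamental form of $W$ is a symmetric product $T/p\times T/p\to V/T$. Here $\delta\delta'$ is the class of $\partial_\delta\delta'$, for any extension of $\delta'$ to a field of vectors of $T$. Let $S\subset V/T$ be the span of all products. For $a\in\Gamma$ put $\II_a(\delta,\delta')=a(\delta\delta')$.

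\begin{lema}\label{lem:jordan}
The gradient maps $F$ dominantly to $\Gamma$. The form $\II_y$ is nondegenerate on $T/p$, and
\begin{equation}\label{eq:II}
\II_y(Nv,Nv')=-H(Nv,v')\qquad(v,v'\in V).
\end{equation}
The space $V$ is the direct sum of $\C p$ and mutually $H$-orthogonal Jordan blocks of $N$. Each block has a basis $e_1,\dots,e_k$ with $Ne_1=0$, $Ne_{i+1}=e_i$, and $H(e_i,e_j)$ equal to $1$ if $i+j=k+1$ and to $0$ otherwise. One block is spanned, modulo $p$, by $x$.
\end{lema}

\begin{proof}
Euler's formula $Hx=(d-1)y$ gives $y(p)=0$. Differentiating once gives $y(Nv)=0$, so $y\in\Gamma$. Differentiating again gives \eqref{eq:II}. Since $\ker H=\C p$, the form $\II_y$ is nondegenerate, and $H$ maps $U/p$ isomorphically onto $\Gamma$.

By \eqref{eq:II}, $N$ is self-adjoint. It is nilpotent, because $Np=0$ and $N$ is proportional to $Dh$ on $V/p$. Also $Nx=0$ and $H(x,x)=d(d-1)f(x)\neq0$. Now apply the normal form of a self-adjoint nilpotent operator.
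\end{proof}

\begin{defin}
The \emph{type} of $f$ is the list of sizes of the blocks of size at least two. Let $\kappa$ be the number of these blocks. Let $V_1$ be the sum of the blocks of size one, and $g=\dim V_1\ge1$.
\end{defin}

Thus $n-1=w+\kappa+g$. Let $G$ be the closure of the image of $F$ in $V/T$. Its tangent space at the class $\bar x$ of $x$ is $(T+U)/T\simeq V_1$. Its conormal space is $K=(T+U)^\perp\subset\Gamma$, and $H$ maps $(T\cap U)/p$ isomorphically onto $K$. For $a\in K$ define a linear form $\eta_a$ on $T/p$ by $\eta_a(Nv)=a(v)$. The map $a\mapsto\eta_a$ is injective.

\begin{lema}\label{lem:E}
\begin{enumerate}
\item[(i)] Let $a\in K$ be such that $\II_{y+a}$ is nondegenerate, and let $\xi=\xi(a)\in T/p$ be the solution of
\begin{equation}\label{eq:E}
\II_{y+a}(\xi,\cdot)=-\eta_a .
\end{equation}
Then $x+\xi\in F$ and $\nabla f(x+\xi)=y+a$. All points of $F\cap(x+T)$ near $x$ arise in this way.
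\item[(ii)] The form $\II_a$ is degenerate for every $a\in K$.
\item[(iii)] If $g=1$, then $W$ spans $\P(V)$.
\end{enumerate}
\end{lema}

\begin{proof}
(i) On $F$ the gradient vanishes on $T$, so near $x$ the function $f|_F$ descends to a function $\bar f$ on $G$. Hence $\nabla f$ maps $F\cap(x+T)$ locally into $y+K$, and modulo $p$ this map is a local isomorphism. Let $x+\xi$ be a point of $F\cap(x+T)$ near $x$, with gradient $y+a$. Extend it to a holomorphic family $x'+\xi(x')$ of points having the same relation to the points $x'$ near $x$. Differentiating $f(x'+\xi(x'))=f(x')$ along $v$ gives
\[
(y+a)(v+\partial_v\xi)=y(v),
\]
which is \eqref{eq:E} evaluated on $Nv$. This proves (i) for small $a$, and the general case follows because $\xi(a)$ is rational.

(ii) Otherwise $\xi(\lambda a)$ stays bounded as $\lambda\to\infty$, while $\nabla f(x+\xi(\lambda a))=y+\lambda a$ does not.

(iii) If $g=1$, then $K$ is a hyperplane of $\Gamma$. A nonzero linear form $u$ vanishing on $W$ lies in $\Gamma$ and has $\II_u=0$. It is not in $K$, since $u(x)\ne0$. So $\II_y=\II_a$ for some $a\in K$, contradicting (ii).
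\end{proof}

\begin{lema}\label{lem:crit}
Suppose that to the general $F$ one can attach, algebraically and up to finitely many choices, an irreducible homogeneous hypersurface $M_F\supset F$ which is invariant under translation by $T$. If the $M_F$ form a family of dimension one, then $b\ge2$.
\end{lema}

\begin{proof}
Let $C$ be the normalization of the projective curve described by the equations $\Phi_c$ of the $M_F$. A linear functional on forms gives a section of a line bundle on $C$ of some degree $l>0$. The incidence variety $\{(x,c):\Phi_c(x)=0\}$ is reduced and irreducible. The pairs given by $x\in F\subset M_F$ are dense in it. So, for general $x$, the section $c\mapsto\Phi_c(x)$ has $l$ distinct zeros, and each is a choice of $M_F$ for the fiber $F$ through $x$.

At such a zero $D_v\Phi_c=0$ for all $v\in T$, where $D_v$ is the directional derivative on $V$. Differentiating $D_p\Phi_c=0$ as $F$ varies gives $D_p(\partial\Phi_c/\partial c)=0$. Hence, for every $z\in V$, the section $c\mapsto D_p\Phi_c(z)$ has $l$ double zeros, and so it vanishes. As $[p]\in W$ is general, every $\Phi_c$ is a polynomial in the linear forms vanishing on $W$. The $\Phi_c$ are not all proportional, so $b\ge2$.
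\end{proof}

\section{Forms in at most seven variables}

This section is devoted to the following result.

\begin{thm}\label{thm:seven}
If $n\le7$ and the polar image is a hypersurface, not a hyperplane, then $b\ge2$.
\end{thm}

The sizes in the type add up to at most $n-2\le5$. The possibilities are therefore as follows.
\[
\begin{array}{c|cccccc}
\text{type}&(2)&(2,2)&(3)&(4)&(3,2)&(5)\\ \hline
w&1&2&2&3&3&4\\
g&\le4&\le2&\le3&\le2&1&1
\end{array}
\]
We treat them in Propositions \ref{prop:22}, \ref{prop:3}, \ref{prop:w3} and \ref{prop:5}.

\subsection{Blocks of size two}

\begin{prop}\label{prop:22}
In types $(2)$ and $(2,2)$ we have $b\ge2$.
\end{prop}

\begin{proof}
Since $N^2=0$ we have $T\subset U$, so $F$ is invariant under $T$. In type $(2)$ apply Lemma \ref{lem:crit} with $M_F=F$.

In type $(2,2)$ we have $K=U^\perp$, and $a\mapsto\eta_a$ identifies $K$ with $(T/p)^*$. A vector space of degenerate binary quadrics has dimension at most one. So Lemma \ref{lem:E}(ii) gives $\II_a=\ell(a)\zeta^2$ for some $\ell\in K^*$, possibly zero, and some nonzero $\zeta\in K=(T/p)^*$. The map $a(\xi)=\nabla f(x+\xi)-y$ is polynomial on $T/p$. Applying $\ell$ to \eqref{eq:E} we get
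\[
\ell(a(\xi))\,\bigl(1+\ell(\zeta)\zeta(\xi)\bigr)=-\ell\bigl(\II_y(\xi,\cdot)\bigr).
\]
If $\ell\ne0$, the right side is a nonzero linear form in $\xi$. In all cases, therefore, $\ell(\zeta)=0$, and $a\mapsto\eta_a+\II_a(\xi,\cdot)$ is invertible for every $\xi\in T$.

Extend $\xi$ to a field of vectors of $T$ which is constant along the fibers. The differential of $x'\mapsto x'+\xi(x')$ is the identity on $U$, and $a(v+\partial_v\xi)=\eta_a(Nv)+\II_a(\xi,Nv)$ for $a\in K$. So this map is a local isomorphism at $x$. It preserves the fibers, hence $[h]$ is regular at $x+\xi$. Thus $\rho$ has no zeros on $x+T$, so it is constant there and descends to $G$. As $G$ is a cone of dimension at most two, the zero set of $\rho$ on $F$ contains a linear space $\Lambda\supset T$ of codimension three in $V$.

The union of the spaces $\P(\Lambda)$ lies in $\B$, and its closure contains $W$. If $\Lambda$ is constant, we are done. If it depends on two parameters, this closure is a linear space of codimension two by Proposition \ref{prop:classical}(i), and we are done again.

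Suppose that $\Lambda$ depends on one parameter. It is then constant in some direction $\delta$. So $\delta T\subset\Lambda/T$ has dimension at most one, and $\dim S\le2$. If $\ell=0$, then $G$ is invariant under $S\neq0$. If $\ell\ne0$, then $\zeta^2$ is one of the finitely many degenerate members of the linear system $\{\II_a\}_{a\in\Gamma}$. Its kernel $e$ is then constant on $F$, and $G$ is invariant under $eT\ne0$. In both cases $G$ is linear, so $F$ is linear and invariant under $\Lambda$. Apply Lemma \ref{lem:crit} to the hypersurfaces swept out by the fibers that share the same $\Lambda$.
\end{proof}

\subsection{The long block}

In the remaining types exactly one block $e_1,\dots,e_k$ has size $k\ge3$. Put
\[
e=e_1,\qquad y_1=He\in K,\qquad s=\II_{y_1},\qquad \eta=\eta_{y_1}=-\II_y(e,\cdot),\qquad L=\langle p,e\rangle .
\]
By \eqref{eq:II}, $e$ spans the kernel of the restriction of $\II_y$ to $(T\cap U)/p$. We regard $e$ as a local vector field, which we may multiply by a function equal to $1$ at $x$ and change by multiples of $p$. Put $J=De$ and $\Psi=Dy_1$. Differentiating $e\in T$, $y_1\in\Gamma$ and $y_1(x)=0$ gives, for $v\in V$ and $\delta\in T$,
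\begin{equation}\label{eq:J}
Jv\equiv e\,(Nv)\bmod T,\qquad \Psi(v)(\delta)=-s(Nv,\delta),\qquad \Psi(v)(x)=-y_1(v).
\end{equation}
Differentiating $y_1=He$ and using the symmetry of third derivatives gives
\begin{equation}\label{eq:sym}
H(Jv,v')-H(v,Jv')=\Psi(v)(v')-\Psi(v')(v).
\end{equation}

\begin{lema}\label{lem:leaf}
Write $s=\II_y(A\,\cdot,\cdot)$ and let $\Sigma\subset T/p$ be spanned by the vectors $A^je$, $j\ge0$. Then $\Sigma$ is isotropic for $\II_y$ and for $s$. If $\dim\Sigma=1$, which is always the case when $w\le3$, then
\[
s(e,\cdot)=0,\qquad x+L\subset F,\qquad \nabla f(x+\lambda e)=y+\lambda y_1,
\]
and $L$ is constant along $x+L$.
\end{lema}

\begin{proof}
The vector $\xi(a)$ is the critical point of $\xi\mapsto\frac12\II_{y+a}(\xi,\xi)+\eta_a(\xi)$. Let $q(a)$ be the critical value. The Hessian of $q$ at $a$ is
\[
(a',a'')\mapsto-\II_{y+a}(\partial_{a'}\xi,\partial_{a''}\xi).
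\]
The vectors $\partial_{a'}\xi$ fill the space $(T\cap U)/p$ attached to the point $x+\xi(a)$. So near $0$ this Hessian has a kernel of dimension one, spanned at $0$ by $y_1$. The fibers of a gradient map of constant rank are open subsets of affine spaces (cf.\ \cite[\S2]{GH}). Hence the kernel is $\C y_1$ at each point $\lambda y_1$ near $0$.

By \eqref{eq:E}, $\xi(\lambda y_1)=\lambda(1+\lambda A)^{-1}e$. Its derivative $(1+\lambda A)^{-2}e$ is thus the first vector of the long block at $x+\xi(\lambda y_1)$, and is isotropic for $\II_{y+\lambda y_1}$. This says $\II_y((1+\lambda A)^{-3}e,e)=0$. So $\II_y(A^je,e)=0$ for all $j$, which is the first claim, and $\dim\Sigma\le w/2$.

If $Ae=ce$, then $\xi(\lambda y_1)=\lambda e/(1+c\lambda)$. This must be unbounded as $\lambda\to\infty$, so $c=0$. The other claims follow.
\end{proof}

When $w\le3$ we always take $e$ to be constant along the \emph{leaves} $x+L$. Then so is $y_1$, and we have $JL=0$ and $y_1\circ J=0$. Differentiating the formula for the gradient in Lemma \ref{lem:leaf} gives
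\begin{equation}\label{eq:transport}
H+\lambda\Psi=H_{x+\lambda e}\,(I+\lambda J).
\end{equation}

\begin{lema}\label{lem:eps}
If $w\le3$, then $ee=0$ in $V/T$. In type $(4)$ we also have $H(Je_2,e_2)=0$.
\end{lema}

\begin{proof}
Put $\eps=ee$, and $j(v)=H(Jv,e_2)$ for $v\in U$. Differentiating $y(\eps)=0$ along $v\in U$ gives $(Hv)(\eps)=2j(v)$. Since $Je_2\equiv\eps \bmod T$, formula \eqref{eq:sym} for the pair $(v,e_2)$ becomes
\begin{equation}\label{eq:j}
\Psi(e_2)(v)=j(v)\qquad(v\in U).
\end{equation}
For $v\in T\cap U$ the left side is $-s(e,v)=0$. So $K$ annihilates $\eps$, and $\eps$ has a representative $\tilde\eps\in V_1$. It is $H$-orthogonal to $x$, and $H(\tilde\eps,\tilde\eps)=2j(\tilde\eps)$. We claim that $j(\tilde\eps)=0$. This is clear in type $(3,2)$, where $g=1$ forces $\tilde\eps=0$.

In type $(4)$, the map $x'\mapsto x'+\lambda e+tp$ is the composite of $x'\mapsto x'+\lambda e$ with a map of Jacobian determinant $1$. So $\det(I+\lambda J+tN)$ is independent of $t$, and $\tr(JN)=\tr(J^2N)=0$. As $Je=0$ and $y_1\circ J=0$, these traces are $H(Je_2,e_2)$ and $H(J^2e_2,e_2)$. The first gives $Je_2\in\tilde\eps+\C e_2+L$, and then the second is $j(\tilde\eps)$.

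In type $(3)$ we have $Je_2\equiv\tilde\eps+ce_2$ for some $c$, and $Jv\equiv j(v)e_2$ for $v\in U$, modulo $L$. Hence $\det(I+\lambda J)=1+c\lambda-j(\tilde\eps)\lambda^2$. Suppose $(I+\lambda J)v=0$. By \eqref{eq:transport}, \eqref{eq:II} and \eqref{eq:J}, $Nv$ lies in the kernel of $\II_{y+\lambda y_1}$. This form is nondegenerate, since $\II_y(e,e)=0$ and $s(e,\cdot)=0$. So $v\in U$, and $v=-\lambda Jv\in T\cap U=L$, whence $v=0$. The determinant has no zeros, and the claim follows.

Thus $\tilde\eps$ is an isotropic vector of the nondegenerate space $x^\perp\cap V_1$, which has dimension $g-1$. If $g\le2$ it is zero.

It remains to exclude $\eps\neq0$ in type $(3)$ with $g=3$. In that case $j\ne0$, so the direction of $e$ varies on $F$. Write this direction as $e_1+\theta e_2$ in a fixed basis of $T/p$, and $\eps(\theta)$ for its square. Locally $\theta$ is a function on $G$, and $\eps(\theta)$ is a vector field on $G$ which annihilates both $\theta$ and $\bar f$. So $G$ contains the lines $\bar x+\C\eps$, and $\theta$ and $\bar f$ are constant on them.

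\emph{First case: $s=0$.} Then $G$ is invariant under $S$. Also $\dim S\ge2$, since otherwise $e$ would be a root of a fixed quadric. So $G$ is linear, and we may take $y_1$ constant on $F$. The trilinear form $(\partial_\delta y_1)(\delta'\delta'')$ is symmetric, as one sees by differentiating $s=0$. By \eqref{eq:j}, its value on $(e,e,e)$ is $j(\tilde\eps)=0$. Since $e$ varies, the form is zero, so every $\partial_\delta y_1$ annihilates $S$. Now $\eta(\delta)=-(\partial_\delta y_1)(x)$ depends linearly on the class of $x$ in $G/S$, a space of dimension at most one. So $e=\ker\eta$ is constant on $F$, a contradiction.

\emph{Second case: $s\ne0$.} The degenerate form $s$ has the varying kernel $e$, so $\dim S=3$. Moreover $G\ne S$, since $y_1$ does not annihilate $S$. Hence the tangent space of $G$ at $\bar x$ is $\langle\bar x,\eps,\eps'\rangle$, where $\eps'=d\eps/d\theta$. We may assume $f(x)=1$. Parametrize $G$ locally by $u\,(c(\theta)+\mu\eps(\theta))$, with $c(0)=\bar x$ and $\bar f=u^d$. At $\theta=0$ write $c'=\alpha c+\beta\eps+\gamma\eps'$. The gradient $Y$ of $f$ at a point of $F$ above $\bar x+\mu\eps$ satisfies
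\[
Y(\bar x)=d,\qquad Y(\eps)=0,\qquad d\alpha+(\gamma+\mu)Y(\eps')=0 .
\]
Since $\II_y$ is nondegenerate, $y(\eps')\ne0$. Also $\gamma\neq0$, because the parametrization is an immersion. Thus $\alpha\ne0$.

Choose $y_2\in\Gamma$ with $y_2(\bar x)=y_2(\eps)=0$ and $y_2(\eps')=1$. Then $\II_{y_2}$ is nondegenerate. Moving along a leaf adds multiples of $y_1$ to the gradient. So, for small $\mu$, there is a point $X(\mu)=x+\mu\tilde\eps+\xi(\mu)$ of $F$, with $\xi(\mu)\in T$, whose gradient is $Y(\mu)=y+r(\mu)y_2$. Here $r$ is a rational function with a pole at $-\gamma$. As in the proof of Lemma \ref{lem:E}, we extend $X(\mu)$ to the points $x'$ near $x$ and differentiate $f(X)=f(x')$. This gives
\[
\II_{Y(\mu)}(\xi(\mu),Nv)=y(v)-Y(\mu)(v+\mu\,\partial_v\tilde\eps)\qquad(v\in V).
\]
Hence $\xi(\mu)\in T/p$ is a rational function of $\mu$. Dividing by $r(\mu)$ shows that it is bounded near $-\gamma$. But $\nabla f(X(\mu))=Y(\mu)$ has a pole there, which is impossible.
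\end{proof}

\begin{prop}\label{prop:3}
In type $(3)$ we have $b\ge2$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:eps}, $e$ is one of the finitely many directions of square zero, so it is constant on $F$. Let $M_F$ be the preimage of $G$ in $V$. It is a hypersurface, with tangent hyperplane $y_1$ at the points $x+\xi$, $\xi\in T$. When $F$ moves in the direction $e$, the normal velocity of such a point is
\[
y_1(e_2+\partial_e\xi)=s(e,\xi)=0 .
\]
So $M_F$ is constant in the direction $e$ and depends on one parameter. Apply Lemma \ref{lem:crit}.
\end{proof}

\subsection{Three-dimensional image}

\begin{prop}\label{prop:w3}
In types $(4)$ and $(3,2)$ we have $b\ge2$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:eps}, $[e]$ is a base point of the conics $\II_a$, $a\in\Gamma$. Suppose first that it varies on $F$. Then $n=7$, since for $n=6$ we have $F=\langle x,L\rangle$. All the conics contain the smooth conic $\II_y$, so $\dim S=1$. By Proposition \ref{prop:classical}(ii), $W$ spans a $\P^4$, and $b=2$.

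So we may take $e$ constant on $F$, and then $JU=0$. The space $eT\subset V/T$ has dimension $1$ or $2$ and is annihilated by $y_1$. The plane $e^\perp=\ker\eta\subset T/p$ is constant on $F$ if and only if $\dim eT=1$, because $\nabla f(F)$ is dense in $\Gamma$. This plane is spanned by $e$ and $\delta=Nv$, where $(\delta,v)=(e_2,e_3)$ in type $(4)$, and $(\delta,v)$ is the basis of the short block in type $(3,2)$.

In Steps 1--3 we assume that the type is $(4)$ or that $\dim eT=2$.

\smallskip
\emph{Step 1: $[y_1]$ is constant on $F$.} If $\dim eT=2$, this follows from $\dim V/T\le3$. In type $(4)$, $y_1$ is the tangent hyperplane of $G$, and $G$ is a line or the cone over a plane curve. If that curve were not a line, its tangent lines would span $\Gamma$. This is impossible, as they all annihilate $eT\ne0$.

\smallskip
\emph{Step 2: $s$ vanishes on $e^\perp$.} Consider $H+\lambda\Psi$ as a map $V/p\to p^\perp$. By Step 1, $\Psi(U)\subset\C y_1$, and $\Psi(e)=0$. So this map sends $U/p$ to $\Gamma$ with determinant independent of $\lambda$. It induces $-\II_{y+\lambda y_1}\circ N$ on $V/U$. Its determinant is therefore a nonzero constant times $\II_y(\delta,\delta)+\lambda s(\delta,\delta)$, and has degree at most one.

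Suppose that $I+\lambda_0J$ has a nonzero kernel vector $v'$. Comparing degrees in \eqref{eq:transport}, we find that $H_z$ has rank $n-1$ at $z=x+\lambda_0e$. So $[h]$, being the kernel of the Hessian, is regular at $z$. Differentiating $[h](x'+\lambda_0e(x'))=[h](x')$ along $v'$ gives $v'\in U$. Then $Jv'=0$ and $v'=0$. Hence $J$ is nilpotent.

In the basis $e_2,v,e_k$ of $V/U$ the map $J$ is triangular. Indeed $y_1\circ J=0$, and $Je_2\in\C e_2+U$ by Lemma \ref{lem:eps}. So its diagonal entries vanish, which gives $H(J\delta,v)=H(\delta,Jv)=0$. Moreover $\Psi(\delta)(v)=0$: it equals $-s(e,e_3)$ in type $(4)$, and it is a multiple of $y_1(v)=0$ in type $(3,2)$. Now \eqref{eq:sym} for the pair $(\delta,v)$ gives $s(\delta,\delta)=0$. Together with $s(e,\cdot)=0$, this proves the claim.

\smallskip
\emph{Step 3: the hyperplanes $y_1$ depend on one parameter.} This will finish the proof in these cases, by Lemma \ref{lem:crit}. Let $\psi:\P(V)\dashrightarrow Y\subset\P(V^*)$ be the dominant rational map $x\mapsto[y_1]$. We rescale $y_1$ to be constant on $F$. As $y_1(x)=0$, the variety $Y$ is not a point.

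Suppose that $\dim eT=2$. Then $e^\perp$ varies on $F$, and Step 2 gives $s=0$. So the affine tangent space of $Y$ lies in $\Gamma$, and $\dim Y\le2$. If equality held, that tangent space would be $\Gamma$. Then $T$ would be constant along the curves of $W$ on which $[y_1]$ is constant, contradicting the nondegeneracy of $\II_y$. Thus $\dim Y=1$.

Suppose that $\dim eT=1$, so that the type is $(4)$ and $e^\perp$ is constant on $F$. The hyperplane $y_1^\perp$ is spanned by $F$ and $T$. By \eqref{eq:J}, $\partial_{\delta'}y_1$ is proportional to $y_1$ exactly when $\delta'\in e^\perp$ and $s(\delta',\cdot)=0$. If $s(\delta,\cdot)=0$, we are done.

Otherwise $Y$ is a surface with tangent directions $T/L$, and $s$ is nondegenerate on $T/L$. Let $P\subset V$ be the annihilator of the affine tangent space of $Y$ at $[y_1]$. Then $p\in P$, and $s$ is the second fundamental form of $Y$ in the conormal direction $p$. So the spaces $\P(P)$ sweep out a hypersurface $Y^*$.

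Let $M$ be the component through $x$ of the closure of the fiber of $\psi$, regarded as a cone in $V$. Its tangent space is $U+\C e_2$. The class of $x$ in the plane $y_1^\perp/P=(T/L)^*$ is $-\eta$. Its direction is constant on $F$. Its derivative along $e_2=\delta$ is $-s(\cdot,\delta)$, which is proportional to $\eta$ by Step 2. So this direction is constant on $M$. By dimension, $M=P+\C x\supset P$.

The indeterminacy locus of $\psi$ has codimension at least two. So $\psi$ is regular at a general point $z$ of $Y^*$. This point lies in a general space $P\subset M$, and $\psi(z)=[y_1]$. Take a local lift of $\psi$ to $V^*$ and differentiate $\psi(z)(z)=0$. The derivatives of $\psi$ are tangent to $Y$, so they annihilate $z\in P$. We obtain $y_1=0$, a contradiction.

\smallskip
\emph{Step 4: type $(3,2)$ with $\dim eT=1$ does not occur.} Here $n=7$ and $g=1$, so $W$ spans $\P^6$ by Lemma \ref{lem:E}(iii). The space $D=T\cap U$ is constant on $F$, since $D/p=e^\perp$. Hence $F=\C x\oplus D$ is linear. Let $u$ be the linear form on $F$ with kernel $D$ and $u(x)=1$. Then $f|_F=f(x)u^d$.

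Complete $e,\delta$ to a basis $e,\delta,\delta'$ of $T/p$. We have $ee=e\delta=0$. Put $\pi=e\delta'$ and $\tau=\delta\delta$, so that $\det\II_a=-a(\pi)^2a(\tau)$. By Lemma \ref{lem:E}(ii), $K$ annihilates $\pi$ or $\tau$. For $\xi=\xi_1e+\xi_2\delta$ put $a=\nabla f(x+\xi)-y\in K$. Then \eqref{eq:E} says that $\eta_a(e)=0$ and
\begin{equation}\label{eq:two}
(y+a)(\tau)\,\xi_2=-\eta_a(\delta),\qquad (y+a)(\pi)\,\xi_1+(y+a)(\delta\delta')\,\xi_2=-\eta_a(\delta').
\end{equation}
So $\eta_a(e)=0$ for all $a\in K$, and $a\mapsto\eta_a(\delta)$ is a linear form on $K$ with kernel $\C y_1$.

Let $\Delta$ be the focal determinant of the family of the spaces $F$ (see the Appendix). It is a cubic form on $F$. If $\Delta(z)=0$, there is a curve $z(t)\in F(t)$ through $z$ with $z'(0)=0$, along which $F(t)$ moves in a direction $\delta''\ne0$. Differentiating $\nabla f(z(t))\in\Gamma(t)$ shows that
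\begin{equation}\label{eq:focal}
\II_{\nabla f(z)}(\delta'',\cdot)=0 .
\end{equation}
We claim that the zeros of $\Delta$ with $u=1$ lie on at most one hyperplane $\xi_2=\text{const}$.

If $K$ annihilates $\tau$, then $\eta_a(\delta)$ is a multiple of $\xi_2$ by \eqref{eq:two}. So is $a(\pi)$, because $y_1(\pi)=0$. Thus $\det\II_{y+a}$ is a nonzero multiple of $(1+c\xi_2)^2$ for some $c$, and the claim follows from \eqref{eq:focal}.

If $K$ annihilates $\pi$, then $(y+a)(\pi)$ is a nonzero constant. Two rows of $\Delta$ are the linear forms $\eta_{a'}+\II_{a'}(\xi,\cdot)$, with $a'$ in a basis of $K$. They vanish on $e$ and depend only on $\xi_2$. The remaining entry in the column of $e$ is never zero, by \eqref{eq:focal}. So if $\Delta$ has a zero with $u=1$, it vanishes for a fixed $\xi_2$ and all $\xi_1$. At these points $(y+a)(\tau)=0$, and hence $a\in\C y_1$ by \eqref{eq:two}. These two conditions determine $a$, as $y(\tau)\neq0$. The second equation in \eqref{eq:two} then determines $\xi_1$, which is absurd. This proves the claim.

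The map $[h]$ is regular where $\Delta\neq0$. So $\rho$ vanishes at most on two planes of $\P(F)$, namely $E_0=\{u=0\}$ and a plane $E_1\neq E_0$, and both pass through $[p]$. Let $m_i$ and $a_i$ be the orders of $\rho$ and $\Delta$ along $E_i$. We discard $E_i$ if $m_i=0$. Then $\sum m_i=m$ and $\sum a_i\le3$.

As $F$ varies, $E_i$ sweeps out a variety $B_i$ with $W\subset B_i\subset\B$. The threefold $W$ contains no plane through $[p]$, since $\II_y$ has rank three. So $B_i$ has codimension two. It spans $\P^6$, hence $\deg B_i\ge3$. Finally $B_0\ne B_1$, because $f$ vanishes on $E_0$ and not on $E_1$. Lemma \ref{lem:noether} and the Cauchy--Schwarz inequality now give
\[
m^2>3\sum\frac{m_i^2}{a_i}\ge\frac{3m^2}{\sum a_i}\ge m^2,
\]
a contradiction.
\end{proof}

\subsection{Four-dimensional image}

\begin{prop}\label{prop:5}
Type $(5)$ does not occur.
\end{prop}

\begin{proof}
Here $n=7$ and $g=1$. So $W$ spans $\P^6$ and has codimension two. Also $\Gamma=\langle y,y_1\rangle$.

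Consider the family of the lines joining $[x]$ to $[p]$, and the divisor formed by the points $[p]$. The associated valuation has center $W$ and discrepancy at most $5$. It takes the value $m$ on $h$, because $h(p+tx)=t^mh(x)$. It takes the value $1$ on the ideal of $W$, because $x\notin T$. By Lemma \ref{lem:noether}, $\deg W\le4$.

As $\II_y$ is nondegenerate of rank four, $W$ is neither a cone nor a union of spaces $\P^3$. By Proposition \ref{prop:classical}(iii), it is a complete intersection of two quadrics. Their differentials at $p$ span $\Gamma$, and their restrictions to $T/p$ span the forms $\II_a$. Let $D\subset T$ be the preimage of the space $\Sigma$ of Lemma \ref{lem:leaf}. Then $\P(D)\subset W$.

\emph{First case: $\dim\Sigma=1$.} Then $D=L$ and $F=\langle x,L\rangle$. The components of $\P(F)\cap\B$ are lines through $[p]$. As $F$ varies, they sweep out a subvariety of $\B$ containing $W$, hence equal to $W$. So they are tangent to $W$ at $[p]$, and $\P(F)\cap\B=\P(L)$.

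The lines $\P(L)$ form a divisor in the family of the planes $\P(F)$. Its valuation has center $W$, discrepancy at most $4$, and value $m$ on $h$. A quadric through $W$ whose differential at $p$ is $y$ vanishes simply along $L$ on $F$, since $y(x)\ne0$. So the value on the ideal of $W$ is $1$. Lemma \ref{lem:noether} gives $\deg W<4$, a contradiction.

\emph{Second case: $\dim\Sigma=2$.} Then $s$ is not proportional to the smooth quadric $\II_y$, so these two quadrics have only finitely many lines in common. Hence finitely many planes of $W$ pass through a general point. It follows that $D$ is constant on $F$, and also when $[p]$ moves inside $\P(D)$. As $Ne_2=e\in D$, we get $Je_2\in D$.

Differentiating $Ne=0$ gives $\partial_eN=-NJ$. Since $\tr N^i=0$ identically, we obtain $\tr(JN)=\tr(JN^2)=0$. Put $s_{ij}=s(e_i,e_j)$, and let $J_{ij}=H(Je_j,e_{6-i})$ be the entries of $J$ on the long block. By \eqref{eq:II}, $\II_y(e_i,e_j)$ is $-1$ if $i+j=5$ and $0$ otherwise. By \eqref{eq:J} and \eqref{eq:sym},
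\[
J_{5j}=s_{1,j-1},\qquad H(Je_i,e_j)-H(e_i,Je_j)=s_{i,j-1}-s_{i-1,j}\quad(i,j\le4),
\]
where $e_0=0$. Thus $J_{53}=s_{12}$ and $J_{31}=2s_{12}$. Also $J_{42}=0$, because $\Sigma\subset\langle e_1,e_2,e_3\rangle$. Therefore
\[
0=\tr(JN^2)=J_{31}+J_{42}+J_{53}=3s_{12}.
\]
Since $s_{11}=0$, it follows that $Ae=-s_{13}e_2-s_{14}e_1$. So $\Sigma=\langle e_1,e_2\rangle$, $s_{13}\ne0$, $s_{22}=0$ and $J_{32}=0$. The same formulas now give $J_{54}=s_{13}$, $J_{21}=2s_{13}$ and $J_{43}=s_{13}$. Hence
\[
0=\tr(JN)=J_{21}+J_{32}+J_{43}+J_{54}=4s_{13},
\]
a contradiction.
\end{proof}

This completes the proof of Theorem \ref{thm:seven}.

\section{Families of forms with vanishing Hessian}

We no longer assume that $Z$ is a hypersurface, and we allow any number of variables.

\begin{cor}\label{cor:rank}
If $r\le6$ and $Z$ is not linear, then $b\ge2$. In particular $r\ge4$.
\end{cor}

\begin{proof}
Let $V'\subset V$ be a general subspace of dimension $r+1$. The restriction $f|_{V'}$ has Hessian rank $r$. So its polar image is a hypersurface, the closure of the projection of $Z$.

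The variety $W$ is not linear and contains linear spaces of dimension $n-r-1$. Hence $W\cap\P(V')$ has positive dimension. By Bertini's theorem it is irreducible and spans $\langle W\rangle\cap\P(V')$. The part of the conormal variety of $Z$ lying above it is also irreducible, and it dominates $Z$. So $W\cap\P(V')$ is the dual variety of the polar image of $f|_{V'}$. Thus $f$ and $f|_{V'}$ have the same invariant $b$, and Theorem \ref{thm:seven} applies.

The quotient of $Z$ by its vertex is a nonlinear cone, so $r\ge b+2$.
\end{proof}

\begin{thm}\label{thm:class}
Let $f$ be a form of Hessian rank $r\le6$ which cannot be written in $r$ variables. Then there are linear coordinates $u_1,\dots,u_b,x_1,\dots,x_{n-b}$ in which one of the following holds.
\begin{enumerate}
\item[(I)] $f\in\C[u_1,\dots,u_b,Q_1,\dots,Q_l]$, with $b\ge2$, $l\ge1$, $b+l\le r-1$ and
\[
Q_j=\sum_i a_{ji}(P_1,P_2)\,x_i .
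\]
Here $P_1,P_2\in\C[u]$ are forms of the same degree, and the $a_{ji}$ are binary forms whose degree depends only on $j$.
\item[(II)] $r=6$, $b=3$ and $f\in\C[u_1,u_2,u_3,Q]$, where $Q=\sum_i a_i(u)x_i$ and the $a_i$ are forms of the same degree.
\item[(III)] $r=6$, $b=2$ and $f\in\C(u_1,u_2,Q_1)[Q_2]$, where
\[
Q_1=\sum_i a_i(u_1,u_2)\,x_i,\qquad Q_2=\sum_i c_i\,x_i .
\]
Here the $a_i$ are forms of the same degree, and the $c_i$ are forms of the same degree lying in $\C[u_1,u_2,Q_1]$.
\end{enumerate}
Conversely, a form of shape \textup{(I)} has Hessian rank at most $b+l+1$, and a form of shape \textup{(II)} or \textup{(III)} has Hessian rank at most $6$.
\end{thm}

\begin{proof}
We begin with the converse. In (I) the vector $\nabla_xf$ lies in a one-parameter family of vector spaces of dimension at most $l$. In (II) it lies in a two-parameter family of lines. In (III) it lies in the span of the vectors $(a_i)$ and $(c_i)$, which depends only on the point $(u_1:u_2:Q_1)$ of a weighted projective plane. The bounds follow by counting dimensions.

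Now let $u_1,\dots,u_b$ be a basis of the vertex. By Corollary \ref{cor:rank}, $b\ge2$. We have $Z=Z'\times\C^b$, where $Z'$ is the closure of the image of $\nabla_xf$. It is a nonlinear cone of dimension $r-b\le4$, with zero vertex.

For general $u$, let $Z_u\subset Z'$ be the closed cone generated by the image of $\nabla_xf(\cdot,u)$. It depends only on $[u]\in\P^{b-1}$. Put $f_u(x,t)=f(x,tu)$. The polar image of $f_u$ lies in $Z_u\times\C$ and dominates $Z_u$. If $Z_u$ is not linear, Corollary \ref{cor:rank} applied to $f_u$ shows that $Z_u$ has a nonzero vertex and that $\dim Z_u\ge3$. In every case, then, $Z_u\ne Z'$, and so $\dim Z_u\le r-b-1\le3$.

Suppose that $Z_u$ is linear, of dimension $l$. Then $f$ is a polynomial over $\C(u)$ in $l$ linear forms $Q_j$ spanning $Z_u$. The space $Z_u$ is not constant, since $Z'$ is not linear.

If it depends on one parameter, L\"uroth's theorem shows that $[u]\mapsto Z_u$ factors as $(P_1:P_2)$, with $P_1,P_2$ coprime, followed by a morphism from $\P^1$ to a Grassmannian. Splitting the tautological bundle on $\P^1$, we get forms $Q_j$ as in (I) whose coefficient matrix has rank $l$ outside $\{P_1=P_2=0\}$. The map $(x,u)\mapsto(Q,u)$ is then smooth and surjective over the complement of a set of codimension two. So $f$ is a polynomial in $u$ and the $Q_j$.

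If $Z_u$ depends on at least two parameters, then $b\ge3$, $\dim Z'\le3$ and $l\le2$. By Proposition \ref{prop:classical}(i), $l=2$ would make $Z'$ linear. So $l=1$, $\dim Z'=3$ and $b=3$. Taking the $a_i$ coprime and arguing as before, we get (II). Note that this already proves the theorem for $r\le5$.

Finally suppose that $Z_u$ is not linear. Then $\dim Z_u=3$, $r=6$ and $b=2$. The form $f_u$ has Hessian rank $4$ and polar image $Z_u\times\C$, whose vertex has dimension two. So the vertex of $Z_u$ is a line. It is spanned by a linear form $Q_1=\sum a_i(u)x_i$, which depends rationally on $[u]$.

By the case $r=4$ applied to $f_u$, the direction of $\nabla_xf$ modulo $(a_i)$ depends only on $u$ and $Q_1$. It is invariant under scaling all the variables, so it is represented by a vector $(c_i)$ as in (III). On a general affine space on which $u$ and $Q_1$ are constant, $f$ is then a polynomial in $Q_2$. This is (III).
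\end{proof}

In particular, a hypersurface in $\P^6$ which is not a cone has vanishing Hessian if and only if its equation has shape (I) with $b+l\le5$, shape (II), or shape (III). The case $b=2$, $l=1$ of (I) is the one found by Gordan and Noether. The next example shows that (III) is needed.

\begin{ex}
Let $Q_1=u_1x_1+u_2x_2$ and
\[
f=u_1u_2^3\,x_3+u_2^2Q_1\,x_4+Q_1^2\,x_5 .
\]
The derivatives $y_i=\partial f/\partial x_i$ parametrize the cubic $y_2y_3y_5=y_1y_4^2$, whose vertex is zero. By Corollary \ref{cor:rank}, $r=6$ and the vertex of $Z$ is $\langle u_1,u_2\rangle$. Thus $f$ is not of shape (II). For general $u$ the cone $Z_u$ is a three-dimensional quadric of rank three, so $f$ is not of shape (I) with $b+l\le5$ either.
\end{ex}

We now show that Theorem \ref{thm:seven} cannot be extended. Notice that a reduced hypersurface is invariant under a nonzero translation if and only if the partial derivatives of its equation are linearly dependent.

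\begin{thm}\label{thm:sharp}
There are sextics in eight and in ten variables whose polar images are cubic hypersurfaces, with $b=1$ and $b=0$ respectively.
\end{thm}

\begin{proof}
\emph{Eight variables.} Put
\[
\varphi=x_1+x_2x_4-x_3^2,\qquad \chi=x_4-2\varphi x_3+\varphi^2x_2,\qquad P=z_1\varphi+z_2\chi .
\]
The vector field $(-\chi,1,\varphi,\varphi^2)$ on $\C^4$ annihilates $\varphi$ and $\chi$. So the gradient $(y_1,\dots,y_6)$ of $P$, where $y_5=\varphi$ and $y_6=\chi$, satisfies
\begin{equation}\label{eq:rel}
-y_1y_6+y_2+y_3y_5+y_4y_5^2=0 .
\end{equation}
We have $(y_1,\dots,y_4)=\mu(1,x_4,-2x_3,x_2)+z_2(0,\varphi^2,-2\varphi,1)$, where $\mu-z_1$ does not involve $z_1$. The functions $\varphi,\chi,x_2,x_3,\mu,z_2$ are coordinates on $\C^6$. Hence $y_1,y_3,y_4,y_5,y_6$ are algebraically independent, and the gradient is dominant onto the hypersurface \eqref{eq:rel}.

Let $f$ be the homogenization of $P+z_3$ by a new variable $x_0$. It has degree six. Among its derivatives only $\partial f/\partial x_0$ involves $z_3$. So its polar image is the product of a line with the cubic
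\[
-y_1y_6y_7+y_2y_7^2+y_3y_5y_7+y_4y_5^2=0 .
\]
The seven derivatives of this cubic are linearly independent, so $b=1$.

\emph{Ten variables.} Let $X_1,X_2\in\C^3$. Let $\alpha,\beta$ be the first two components of the cross product $X_1\times X_2$, and put $c=\alpha X_1+\beta X_2$. The vector field $v=(\beta c,-\alpha c)$ annihilates $X_1\times X_2$, and hence also $c$. Put
\[
(t_1,t_2,t_3,t_4)=(\alpha c_1,\beta c_1,\alpha c_2,\alpha c_3),\qquad f=\sum_{i=1}^4z_it_i .
\]
This is a sextic. Its gradient $(Y_1,Y_2,t)$, with $Y_1,Y_2\in\C^3$, satisfies
\begin{equation}\label{eq:ten}
t_2\;Y_1\cdot(t_1,t_3,t_4)-t_1\;Y_2\cdot(t_1,t_3,t_4)=0 .
\end{equation}
This cubic is irreducible, and its ten derivatives are linearly independent. It remains to see that it is the whole polar image.

A general value of $(\alpha,\beta,c)$ is attained on a line with direction $v$. Indeed, it determines $X_1\times X_2$, which is orthogonal to $c$, and we have $c\times X_2=\alpha\,X_1\times X_2$ and $X_1=(c-\beta X_2)/\alpha$. A general value of $t$ determines $(\alpha,\beta,c)$ up to the scaling $(\lambda\alpha,\lambda\beta,\lambda^{-1}c)$. The same formulas show that the corresponding fiber in $\C^6$ has the form
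\[
\{\lambda^{-2}v_1+\lambda^3v_2+\mu v:\lambda\in\C^*,\ \mu\in\C\},
\]
with $v_1,v_2,v$ linearly independent. The vector $(Y_1,Y_2)$ runs through the conormal spaces of this surface. These have dimension four and vary with $\lambda$, so their union is dense in $v^\perp$. The gradient is therefore dominant onto \eqref{eq:ten}, and $b=0$.
\end{proof}

\begin{rmk}
We do not know whether $b=0$ can occur for a nonlinear polar hypersurface in eight or nine variables.
\end{rmk}

\section{Artinian Gorenstein algebras and nonhomogeneous polynomials}

Let $\mathcal A$ be the Artinian Gorenstein algebra whose Macaulay dual generator is $f$. For $\ell\in\mathcal A_1$, the matrix of $\bullet\ell^{d-2}:\mathcal A_1\to\mathcal A_{d-1}$ is, up to a constant, the Hessian matrix of $f$ at $\ell$. For $d\le4$ this map decides the Strong Lefschetz Property (see \cite{MW,Go}). Theorem \ref{thm:class} therefore has the following consequence.

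\begin{cor}
Let $\mathcal A$ have codimension $n\le7$ and socle degree $d\ge3$. The map $\bullet\ell^{d-2}:\mathcal A_1\to\mathcal A_{d-1}$ fails to be an isomorphism for every $\ell$ if and only if $f$ has shape \textup{(I)} with $b+l\le n-2$, or $n=7$ and $f$ has shape \textup{(II)} or \textup{(III)}. For $d\le4$ these are exactly the algebras of codimension at most seven without the Strong Lefschetz Property.
\end{cor}

For an arbitrary polynomial $P$, let $Z_P$ be the closure of the image of its gradient. We call $Z_P$ a \emph{cylinder} if it is invariant under a nonzero translation.

\begin{cor}\label{cor:affine}
Let $P$ have Hessian rank $r\ge1$. Then $Z_P$ is a cylinder in each of the following cases:
\begin{enumerate}
\item[(i)] $r\le5$ and $Z_P$ is a cone with respect to some point;
\item[(ii)] $r\le4$, for instance when $P$ is a polynomial in five variables with vanishing Hessian.
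\end{enumerate}
Both bounds are optimal.
\end{cor}

\begin{proof}
(i) After subtracting a linear form from $P$, the variety $Z_P$ is a cone at the origin. We may assume that it is not linear. The polar image of the homogenization of $P$ lies in $Z_P\times\C$ and dominates $Z_P$. By Corollary \ref{cor:rank}, its vertex has a nonzero projection, and $Z_P$ is invariant under this projection.

(ii) As in \cite{dB2}, consider $(P+z)^2$ for a new variable $z$. The closure of the image of its gradient is the cone over $Z_P\times\{1\}$. By (i) this cone is invariant under some vector $(v,c)\ne0$. If $c=0$ we are done. Otherwise $Z_P$ is a cone with respect to $v/c$, and (i) applies.

The polynomial $P$ in the proof of Theorem \ref{thm:sharp} has Hessian rank five, and the hypersurface \eqref{eq:rel} is not a cylinder. For the same $P$, the polynomial $(P+z)^2$ has Hessian rank six and shows that (i) is optimal.
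\end{proof}

\appendix
\section{Subvarieties of codimension two}

We collect here the classical facts used above.

\begin{prop}\label{prop:classical}
Let $X$ be an irreducible projective variety in a projective space.
\begin{enumerate}
\item[(i)] If $X$ is swept out by a family of dimension at least two of linear spaces of dimension $\dim X-1\ge1$, then $X$ is linear.
\item[(ii)] If the second fundamental forms of $X$ at a general point are the multiples of one quadric of rank at least two, then $X$ is a hypersurface in its span.
\item[(iii)] If $X$ is nondegenerate of codimension two, then $\deg X\ge3$. If moreover $\deg X\le4$, then $X$ is a complete intersection of two quadrics, a variety of minimal degree, or a projection of a variety of minimal degree from an external point. In the last two cases the variety of minimal degree is a rational normal scroll, the Veronese surface, or a cone over the Veronese surface.
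\end{enumerate}
\end{prop}

Statement (i) reduces by linear sections to the fact that a surface with a two-dimensional family of lines is a plane. In (ii), the partial derivatives of every third fundamental form are multiples of the given quadric. So the third fundamental forms vanish, and the second osculating space is constant (see \cite[\S1]{GH}). For (iii) see \cite{SD,EH}.

Consider a family of linear spaces $\P(F)\subset\P(V)$ of codimension $c$, such that exactly one member passes through a general point. Over an open subset of the parameter space, the total space is smooth and maps birationally to $\P(V)$. The velocity of a point $z\in F$ is a linear map from the tangent space of the parameter space to $V/F$. Its determinant $\Delta(z)$ is a form of degree $c$ on $F$, the \emph{focal determinant}. It is the Jacobian of the map from the total space to $\P(V)$. So a prime divisor of the total space which dominates the parameter space has discrepancy equal to the order of $\Delta$ along it, and this is at most $c$.

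\begin{lema}\label{lem:noether}
Let a rational map on $\P(V)$ be given by coprime forms of degree $m$, and suppose that its image has dimension at least two. Let $\nu_i$ be divisorial valuations whose centers $B_i$ are distinct and have codimension two. Let $a_i$ be the discrepancy of $\nu_i$, and $m_i$ its value on a general form of the linear system. Suppose, for each $i$, that $a_i\le3$ or that $\nu_i$ takes the value $1$ on the ideal of $B_i$. Then
\[
\sum_i\frac{m_i^2}{a_i}\deg B_i<m^2 .
\]
\end{lema}

\begin{proof}
The local ring of $B_i$ is regular of dimension two, and $\nu_i$ is reached by a chain of blow-ups of closed points. Under either hypothesis, each center after the first lies only on the last exceptional divisor. Indeed, blowing up the intersection of two exceptional divisors makes the discrepancy at least $4$ and the value on the ideal of $B_i$ at least $2$. So the chain has length $a_i$, and $m_i$ is the sum of the multiplicities $\mu_j$ of a general form at the successive centers.

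By Noether's formula, two general forms have intersection multiplicity at least $\sum_j\mu_j^2\ge m_i^2/a_i$ along $B_i$. Their intersection has degree $m^2$. It also has a moving component, because the image has dimension at least two. The inequality follows.
\end{proof}

\begin{thebibliography}{WdB}

\bibitem[dB1]{dB1} M. de Bondt, \emph{Quasi-translations and singular Hessians}, arXiv:1501.05168.

\bibitem[dB2]{dB2} M. de Bondt, \emph{Polynomial Hessians with small rank}, arXiv:1609.03904.

\bibitem[CRS]{CRS} C. Ciliberto, F. Russo, A. Simis, \emph{Homaloidal hypersurfaces and hypersurfaces with vanishing Hessian}, Adv. Math. 218 (2008), 1759--1805.

\bibitem[EH]{EH} D. Eisenbud, J. Harris, \emph{On varieties of minimal degree (a centennial account)}, Proc. Sympos. Pure Math. 46 (1987), 3--13.

\bibitem[GR]{GR} A. Garbagnati, F. Repetto, \emph{A geometrical approach to Gordan--Noether's and Franchetta's contributions to a question posed by Hesse}, Collect. Math. 60 (2009), 27--41.

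\bibitem[Go]{Go} R. Gondim, \emph{On higher Hessians and the Lefschetz properties}, J. Algebra 489 (2017), 241--263.

\bibitem[GRu]{GRu} R. Gondim, F. Russo, \emph{On cubic hypersurfaces with vanishing hessian}, J. Pure Appl. Algebra 219 (2015), 779--806.

\bibitem[GRS]{GRS} R. Gondim, F. Russo, G. Staglian\`o, \emph{Hypersurfaces with vanishing hessian via Dual Cayley Trick}, J. Pure Appl. Algebra 224 (2020), 1215--1240.

\bibitem[GN]{GN} P. Gordan, M. Noether, \emph{Ueber die algebraischen Formen, deren Hesse'sche Determinante identisch verschwindet}, Math. Ann. 10 (1876), 547--568.

\bibitem[GH]{GH} P. Griffiths, J. Harris, \emph{Algebraic geometry and local differential geometry}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979), 355--452.

\bibitem[MW]{MW} T. Maeno, J. Watanabe, \emph{Lefschetz elements of Artinian Gorenstein algebras and Hessians of homogeneous polynomials}, Illinois J. Math. 53 (2009), 591--603.

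\bibitem[SD]{SD} H. P. F. Swinnerton-Dyer, \emph{An enumeration of all varieties of degree 4}, Amer. J. Math. 95 (1973), 403--418.

\bibitem[WdB]{WdB} J. Watanabe, M. de Bondt, \emph{On the theory of Gordan--Noether on homogeneous forms with zero Hessian (improved version)}, Springer Proc. Math. Stat. 319 (2020), 73--107.

\end{thebibliography}

\end{document}
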